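\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact Approximation with Prescribed Precision]{Exactly Approximable Vectors with Prescribed Precision in the Simultaneous Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11J13, 11J83}

\begin{abstract}
We prove a zero-infinity law for the Hausdorff measure of the set of vectors in $\mb R^n$ that are $\psi$-approximable but not $\varphi$-approximable, where $\psi-\varphi$ may be far smaller than $\psi$. If $n\geq 2$ and $1/\psi$ has lower order $\lambda\geq (n+1)/(n-1)$, this set has dimension $(n+1)/\lambda$ for every $\varphi<\psi$. For $\psi(q)=q^{-\lambda}$ and $\varphi(q)=q^{-\lambda}-q^{-\mu}$, we determine its dimension for all $n$, $\lambda$, and $\mu$.
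\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\|\cdot\|$ be a norm on $\mb R^n$. Given a function $\psi:\mb N\to(0,1]$, consider the set
$$W(n,\psi):=\left\{\bs x\in[0,1]^n:\left\|\bs x-\frac{\bs p}{q}\right\|<\psi(q)\mbox{ for infinitely many }(q,\bs p)\in\mb N\times\mb Z^n\right\}$$
and its subset of $\psi$-exactly approximable vectors
$$E(n,\psi):=W(n,\psi)\setminus\bigcup_{0<c<1}W(n,c\psi).$$
The study of $E(n,\psi)$ goes back to Jarn\'ik \cite{Jar31}. Its Hausdorff dimension was found for $n=1$ by Bugeaud \cite{Bug03} and by Bugeaud and Moreira \cite{BM11}. By a fibring argument, Fregoli \cite{Fre23} deduced that $\dim E(n,\psi)=(n+1)/\lambda$ when $n\geq 3$, the function $\psi$ is non-increasing with $q^2\psi(q)\to0$, and $-\log\psi(q)/\log q$ has a limit $\lambda\geq 2$. These results were extended in \cite{BdS25} as follows.

\begin{theorem}[Bandi--de Saxc\'e]
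\label{thm:BdS}
Let $\|\cdot\|$ be the maximum norm and let $\psi$ be non-increasing, with $q^{1+1/n}\psi(q)\to 0$. Then
$$\dim E(n,\psi)=\dim W(n,\psi)=\frac{n+1}{\lambda},$$
where $\lambda:=\liminf_{q\to\infty}-\log\psi(q)/\log q$ is the lower order at infinity of $1/\psi$.
\end{theorem}

There is a weighted version by Bandi and Fregoli \cite{BF26}, and a version for inhomogeneous systems of linear forms by He, Li, and Wang \cite{HLW26}. References on the Hausdorff measure of $E(1,\psi)$ may be found in the latter paper.

These theorems concern approximations of size $(1-o(1))\psi(q)$, with an unspecified $o(1)$. To prescribe the precision, one takes a second function $\varphi\leq\psi$ and studies
$$D(n,\psi,\varphi):=W(n,\psi)\setminus W(n,\varphi).$$
This is a subset of $E(n,\psi)$ whenever $\varphi/\psi\to1$. Beresnevich, Dickinson, and Velani \cite{BDV01} treated such sets under hypotheses which force $\psi/\varphi$ to be large. The regime $\varphi/\psi\to 1$ was investigated for $n=1$ by Baker and Ward \cite{BW25}. Among other things, they found a threshold for $\psi(q)=q^{-\lambda}$ and $\varphi(q)=q^{-\lambda}-q^{-\mu}$ with $\lambda\geq3$ an integer: they computed the dimension for $\mu<\lambda^2$ and showed that the set is empty for $\mu>\lambda^2$. In higher dimension, Hussain and Ward \cite{HW25} computed the dimension of limsup sets of thin annuli centred at rational points. This bounds $\dim D(n,\psi,\varphi)$ from above, but does not exclude better approximations by other rational points.

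Our first result shows that, in a range containing that of \cite{Fre23}, \emph{any} precision can be achieved at no cost.

\begin{theorem}
\label{thm:any}
Let $n\geq 2$, let $\|\cdot\|$ be any norm, and let $\psi$ be non-increasing, with $1/\psi$ of lower order $\lambda>n/(n-1)$. Let $\varphi$ be any function such that $0<\varphi(q)<\psi(q)$ for all $q$. Then $\mc H^s(D(n,\psi,\varphi))=\mc H^s(W(n,\psi))$ for $0<s\leq n-1$. In particular, if $\lambda\geq (n+1)/(n-1)$, then
$$\dim D(n,\psi,\varphi)=\frac{n+1}{\lambda}.$$
\end{theorem}

Here $\mc H^s$ stands for Hausdorff measure. Fregoli's theorem follows on choosing $\varphi$ with $\varphi/\psi\to1$, since $(n+1)/(n-1)\leq 2$ for $n\geq3$. The next result settles the case of power functions, and shows that the bound $(n+1)/(n-1)$ cannot be lowered.

\begin{theorem}
\label{thm:powers}
Let $n\geq1$, let $\|\cdot\|$ be the maximum norm, and let $1+1/n<\lambda<\mu$. Put $\psi(q)=q^{-\lambda}$ and $\varphi(q)=q^{-\lambda}-q^{-\mu}$. If $n=1$, $\lambda\in\mb Z$, and $\mu\geq\lambda^2$, then $D(n,\psi,\varphi)$ is at most countable. In every other case,
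$$\dim D(n,\psi,\varphi)=\min\left\{\frac{n+1}{\lambda},\ n-1+\frac{n+1-(n-1)\lambda}{\mu}\right\},$$
and the Hausdorff measure of $D(n,\psi,\varphi)$ in this dimension is infinite.
\end{theorem}

Thus, among power functions, the threshold of Baker and Ward occurs only for $n=1$ and integer exponents. For $\lambda\leq 1+1/n$ the set is empty, by Minkowski's improvement of the constant in Dirichlet's Theorem.

Both theorems come from a general law. Put $\delta:=\psi-\varphi$. Let $\tau(q)$ be the number of divisors of $q$, and let $J_n(q)$ be the number of $\bs p\in(\mb Z/q\mb Z)^n$ with $\gcd(p_1,\dots,p_n,q)=1$. So $J_1$ is Euler's function, and $J_n(q)\asymp q^n$ for $n\geq2$. By a \emph{dimension function} we mean a continuous non-decreasing $f:(0,\infty)\to(0,\infty)$ such that $t^{-n}f(t)$ is non-increasing, with $f(t)\to0$ and $t^{-n}f(t)\to\infty$ as $t\to0$. Set
$$C_f(q):=\min_{\delta(q)\leq t\leq\psi(q)}\left(\frac{\psi(q)}{t}\right)^{n-1}f(t)$$
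if $\delta(q)>0$, and $C_f(q):=0$ otherwise. Finitely many values of $\psi$ and $\varphi$ do not affect the sets above, so hypotheses on these functions need only hold for large $q$.

\begin{theorem}
\label{thm:main}
Let $0<\varphi\leq\psi\leq 1$ be non-increasing functions with $\sum_q q^n\varphi(q)^n<\infty$. Assume that one of the following holds.
\begin{enumerate}
\item[(i)] $n\geq2$ and $\|\cdot\|$ is the Euclidean norm.
\item[(ii)] $\sum_q q^{n-1}\varphi(q)^{n-1}<\infty$.
\item[(iii)] As $q\to\infty$ through the integers with $\delta(q)>0$,
$$\tau(q)^3\psi(q)\sum_{k\geq1}k^{n-1}\varphi(k)^{n-1}\min\left\{1,\frac{\varphi(k)}{\delta(q)}\right\}\to0.$$
\item[(iv)] $\|\cdot\|$ is the maximum norm, $\psi(q)=q^{-\lambda}$ with $\lambda>1+1/n$ not an integer, and $\delta$ is non-increasing with $\delta(q)\geq q^{-\mu}$ for some $\mu$.
\end{enumerate}
Then, for every dimension function $f$,
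$$\mc H^f(D(n,\psi,\varphi))=\begin{cases}0&\mbox{if }\sum_q J_n(q)C_f(q)<\infty,\\ \infty&\mbox{if }\sum_q J_n(q)C_f(q)=\infty.\end{cases}$$
\end{theorem}

In (i) and (ii) nothing is required of $\delta$, while in (ii) and (iii) the norm is arbitrary.

\begin{rmk}
\label{rmk:sharp}
For the maximum norm some condition is necessary, and (iii) gives the optimal exponent. Let $\lambda\geq 1+1/n$ satisfy $(n-1)\lambda<n$, and put
$$\kappa:=\frac{\lambda}{n-(n-1)\lambda}.$$
If $\psi(q)\ll q^{-\lambda}$ and $\delta\geq\psi^{\kappa-\eps}$ for some $\eps>0$, then (iii) holds. On the other hand, for $\psi(q)=(q\lceil q^{\lambda-1}\rceil)^{-1}$ there is a constant $c>0$ such that $D(n,\psi,\varphi)=\emptyset$ whenever $\delta\leq c\psi^{\kappa}$. Both claims are verified in Section \ref{sec:proof}.
\end{rmk}

The proof consists in showing that, for most numerators $\bs p$, most of the shell
$$\varphi(q)<\|\bs x-\bs p/q\|<\psi(q)$$
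avoids the $\varphi$-neighbourhoods of the other rational points of large denominator. Averaging over numerators is also the basis of \cite{HLW26}, where the thickness of the shells is comparable to their radius. Our task is to make the estimate uniform in the thickness. For case (iv) this calls for a Roth-type inequality for the numbers $q^{-\lambda}$, valid for a set of $q$ of density one (Lemma \ref{lem:roth}).

The method needs $W(n,\varphi)$ to be Lebesgue null, which is the meaning of the hypothesis $\sum_q q^n\varphi(q)^n<\infty$. We do not treat the divergent case. In particular, we do not refine Theorem \ref{thm:BdS} for those functions $\psi$, all with $\lambda=1+1/n$, for which $\sum_q q^n\psi(q)^n=\infty$.

\section{Reduction to Shells}
\label{sec:red}

Until the end of Section \ref{sec:roth}, the functions $\varphi\leq\psi$ are non-increasing and $\sum_q q^n\varphi(q)^n<\infty$. We write $B(\bs y,t)$ for open balls and $|\cdot|$ for the Lebesgue measure of a set. A point $\bs p/q$ is \emph{reduced} if $\gcd(\bs p,q):=\gcd(p_1,\dots,p_n,q)=1$. Implied constants may depend on the norm and on the functions $\psi,\varphi,f$, but not on $q$.

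Suppose first that $\sum_q q^n\psi(q)^n=\infty$. By Khintchine's Theorem, $D(n,\psi,\varphi)$ has full Lebesgue measure, and hence infinite $\mc H^f$-measure. Moreover, $C_f\gg\psi^{n-1}\delta\gg\psi^n-\varphi^n$, and $\sum_q J_n(q)\psi(q)^n=\infty$ by partial summation. So the series in Theorem \ref{thm:main} diverges, and the theorem holds. We may therefore assume that
\begin{equation}
\label{eq:conv}
\sum_q q^n\psi(q)^n<\infty,\qquad\mbox{whence}\qquad\psi(q)\ll q^{-1-1/n}.
\end{equation}

For $\delta(q)>0$, let $\sigma_q$ be the normalised Lebesgue measure on the shell
$$S_q:=\{\bs y\in\mb R^n:\varphi(q)<\|\bs y\|<\psi(q)\},$$
and put $G_q(t):=\max\{1,\psi(q)/t\}^{n-1}\max\{1,\delta(q)/t\}$. The monotonicity properties of $f$ give
\begin{equation}
\label{eq:content}
C_f(q)=\min_{t>0}f(t)G_q(t).
\end{equation}

\begin{lem}
\label{lem:shell}
For every $t>0$, the closure of $S_q$ can be covered by $O(G_q(t))$ balls of radius $t$, and $\sigma_q(B(\bs y,t))\ll1/G_q(t)$ for all $\bs y$.
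\end{lem}

\begin{proof}
We omit the argument $q$. The $t$-neighbourhood of $S_q$ has measure $\ll(\psi+t)^{n-1}(\delta+t)\ll t^nG_q(t)$, which proves the first claim. The second is clear for $t\geq\psi/2$. It is also clear for $t\leq\delta$, since $|S_q|\asymp\psi^{n-1}\delta$. If $\delta<t<\psi/2$, let $\Gamma$ be the cone with vertex $\bs 0$ over $B(\bs y,t)\cap S_q$. On each ray of $\Gamma$, the ball $B(\bs y,2t)$ contains a segment of length $t$ at distance at least $\psi/2$ from $\bs0$. Polar coordinates give $\sigma_q(\Gamma)\psi^{n-1}t\ll t^n$, as required.
\end{proof}

This already yields the convergence part of Theorem \ref{thm:main}. Indeed, let $\bs x\in D(n,\psi,\varphi)$. Then $\bs x\notin\mb Q^n$. Since $\psi$ decreases to $0$, infinitely many reduced points satisfy $\|\bs x-\bs p/q\|<\psi(q)$, and for all but finitely many of them $\bs x$ lies in the closure of $\bs p/q+S_q$, with $\delta(q)>0$. Only $O(J_n(q))$ numerators are relevant for each $q$. By Lemma \ref{lem:shell}, (\ref{eq:content}), and the Hausdorff--Cantelli Lemma, $\mc H^f(D(n,\psi,\varphi))=0$ if $\sum_q J_n(q)C_f(q)<\infty$.

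For the divergence part, we measure how much of a shell is lost to other rational points. Define
$$L(q,\bs p):=\sum_{q'\geq q^{1/4}}\ \sum_{\substack{\bs p'\in\mb Z^n\\ \bs p'/q'\neq\bs p/q}}\sigma_q\left(B\left(\frac{\bs p'}{q'}-\frac{\bs p}{q},\varphi(q')\right)\right),$$
and let $L(q)$ be the average of $L(q,\bs p)$ over the $J_n(q)$ residues $\bs p$ with $\gcd(\bs p,q)=1$.

\begin{prop}
\label{prop:JoS}
Let $\mc Q\subset\{q:\delta(q)>0\}$. If $L(q)\to0$ along $\mc Q$ and $\sum_{q\in\mc Q}J_n(q)C_f(q)=\infty$, then $\mc H^f(D(n,\psi,\varphi))=\infty$.
\end{prop}

We prove this in Section \ref{sec:JoS}, and estimate $L(q)$ in Sections \ref{sec:count} and \ref{sec:roth}.

\section{Jarn\'ik on Shells}
\label{sec:JoS}

We need a variant of the Mass Transference Principle \cite{BV06} that operates inside a given compact set. As in \cite{KR21}, the target sets need not be balls.

\begin{lem}
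\label{lem:MT}
Let $Z\subset\mb R^n$ be compact with $|Z|>0$, let $O_1,O_2,\dots$ be open sets, and let $C>0$. Suppose that, for each $i$, almost every point of $Z$ lies in arbitrarily small balls $B$ with the following property: there is a probability measure $\nu_B$ of bounded density, with compact support in $B\cap Z\cap O_i$, such that
$$\nu_B(B(\bs y,t))\leq Cf(t)/|B|\qquad\mbox{for all }\bs y\mbox{ and all }t>0.$$
Then $\mc H^f(Z\cap\bigcap_iO_i)=\infty$.
\end{lem}

\begin{proof}
Let $\omega_0$ be $K$ times the Lebesgue measure on $Z$, where $K$ is large, and put $C_1:=3^nC+1$. For a measure $\omega$, let $N(\omega)$ be the supremum of $\omega(B(\bs y,t))/f(t)$ over all $\bs y$ and all $t\leq t_0$. Since $t^n/f(t)\to0$, we can fix $t_0\leq 1$ so that $N(\omega_0)\leq C_1$.

Let $\omega$ be a measure on $Z$ with density at most $M$, and let $\omega'\leq\omega$ have density at most $1$. Fix $i$ and $\eta>0$. By Vitali's Covering Theorem, there are finitely many disjoint balls $B_k$ as in the statement, of radius less than $\eta$, which carry all but $\eta$ of the mass of $\omega'$. Put
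$$\tilde\omega:=\omega-\omega'+\sum_k\omega'(B_k)\nu_{B_k}.$$
This is again a measure on $Z$ of bounded density. Among the balls $B_k$ meeting $B(\bs y,t)$, those of radius at most $t$ lie in $B(\bs y,3t)$. There are at most $3^n$ others, as each of them contains a ball of radius $t$ inside $B(\bs y,3t)$. Since $\omega'(B_k)\leq|B_k|$, we get
$$\tilde\omega(B(\bs y,t))\leq M|B(\bs y,3t)|+3^nCf(t)\leq C_1f(t)$$
for $t\leq t_1$, where $t_1>0$ depends on $M$ but not on $\eta$. For $t_1\leq t\leq t_0$ we use instead
$$\tilde\omega(B(\bs y,t))\leq\omega(B(\bs y,t+2\eta))\leq\omega(B(\bs y,t))+O(M\eta).$$
Therefore $N(\tilde\omega)\leq\max\{N(\omega),C_1\}+o(1)$ as $\eta\to0$.

Suppose that $\omega_{i-1}$ has been constructed. Split it into finitely many parts of density at most $1$, and apply the operation above to each part in turn. This gives a measure $\omega_i$ of bounded density, with compact support in $Z\cap O_i$, such that
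$$N(\omega_i)\leq\max\{N(\omega_{i-1}),C_1\}+2^{-i},\qquad\omega_i(Z)\geq\omega_{i-1}(Z)-2^{-i}.$$
Fix a compact neighbourhood $F_i\subset O_i$ of its support. As the support of $\omega_i$ can be kept within any given distance of that of $\omega_{i-1}$, we may arrange inductively that it lies in the interior of $F_1\cap\dots\cap F_i$.

A weak limit point $\omega$ of this sequence is supported on $Z\cap\bigcap_iO_i$, has mass at least $K|Z|-1$, and satisfies $N(\omega)\leq C_1+1$. Since $K$ is arbitrary, the Mass Distribution Principle concludes the proof.
\end{proof}

We also use the following theorem, due to Gallagher \cite[Theorem 1]{Gal65} for $n\geq2$ and to Koukoulopoulos and Maynard \cite[Theorem 1]{KM20} for $n=1$. \emph{If $R(q)\geq0$ and $\sum_q J_n(q)R(q)^n=\infty$, then almost every $\bs x$ lies in $B(\bs p/q,R(q))$ for infinitely many reduced points $\bs p/q$.}

\begin{proof}[Proof of Proposition \ref{prop:JoS}]
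Define $R(q)$ by $R(q)^n=\min\{C_f(q),1/J_n(q)\}$, so that $R(q)\ll q^{-7/8}$. The numbers $c_q:=J_n(q)R(q)^n$ are at most $1$, and their sum over $\mc Q$ diverges. Choose disjoint finite sets $\mc Q_i\subset\mc Q$ such that $L(q)\leq2^{-i}$ on $\mc Q_i$ and $1\leq\sum_{q\in\mc Q_i}c_q\leq2$. From their union remove all $q$ with $R(q)<\psi(q)$. By (\ref{eq:conv}), the remaining set $\mc Q'$ satisfies
$$\sum_{q\in\mc Q'}c_q=\infty,\qquad\sum_{q\in\mc Q'}c_qL(q)<\infty.$$
Call a reduced point $\bs p/q$ with $q\in\mc Q'$ \emph{good} if $L(q,\bs p)\leq1/2$. At most $2L(q)J_n(q)$ reduced residues $\bs p$ fail to be good. By the theorem just quoted and the Borel--Cantelli Lemma, almost every $\bs x$ lies in $B(\bs p/q,R(q))$ for infinitely many good points.

Fix $q_0$ so large that the compact set
$$Z:=\left\{\bs x\in[0,1]^n:\|\bs x-\bs p'/q'\|\geq\varphi(q')\mbox{ for all }q'\geq q_0,\ \bs p'\in\mb Z^n\right\}$$
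has positive measure, and let $O_i$ be the union of all balls $B(\bs p/q,\psi(q))$ with $q\geq i$. Then $Z\cap\bigcap_iO_i\subset D(n,\psi,\varphi)$. By the Borel--Cantelli Lemma, and since spheres are null sets, for almost every $\bs x\in Z$ there is $c(\bs x)>0$ with
$$\|\bs x-\bs p'/q'\|\geq\varphi(q')+c(\bs x)q'^{-3}\qquad\mbox{for all }q'\geq q_0,\ \bs p'\in\mb Z^n.$$

Take such a point $\bs x$ in $(0,1)^n$, and a good point $\bs p/q$ with $q$ large and $\bs x\in B:=B(\bs p/q,R(q))$. The shell $\bs p/q+S_q$ lies in $B\cap O_i\cap[0,1]^n$. It misses the balls $B(\bs p'/q',\varphi(q'))$ with $q_0\leq q'<q^{1/4}$, because $2R(q)<c(\bs x)q^{-3/4}$. It also misses those with $\bs p'/q'=\bs p/q$, because then $\varphi(q')\leq\varphi(q)$. The remaining balls with $q'\geq q_0$ cover at most half of it, so at least half of the shell lies in $Z$.

Let $\nu_B$ be the normalised Lebesgue measure on a compact subset of $Z\cap(\bs p/q+S_q)$ of measure at least $|S_q|/4$. By Lemma \ref{lem:shell} and (\ref{eq:content}),
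$$\nu_B(B(\bs y,t))\ll\frac1{G_q(t)}\leq\frac{f(t)}{C_f(q)}\ll\frac{f(t)}{|B|}.$$
Hence Lemma \ref{lem:MT} applies.
\end{proof}

\section{Rational Points near Shells}
\label{sec:count}

From now on, $P$ ranges over the integers $2^i\lceil q^{1/4}\rceil$ with $i\geq0$. For a probability measure $\sigma$ and $a>0$, put
$$L_P(\sigma,a):=\frac1{J_n(q)}\sum_{\substack{\bs p\bmod q\\ \gcd(\bs p,q)=1}}\ \sum_{P\leq q'<2P}\ \sum_{\bs p'/q'\neq\bs p/q}\sigma\left(B\left(\frac{\bs p'}{q'}-\frac{\bs p}{q},a\right)\right).$$
Since $\varphi$ is non-increasing, we have
\begin{equation}
\label{eq:dyadic}
L(q)\leq\sum_PL_P(\sigma_q,\varphi(P)),\qquad\mbox{and}\qquad\sum_PP^{n+1}\varphi(P)^n\to0\quad\mbox{as }q\to\infty.
\end{equation}

Write $q=gm$ and $q'=gk$ with $\gcd(k,m)=1$. Then $\bs p'/q'-\bs p/q=\bs j/(qk)$, where $\bs j=m\bs p'-k\bs p$. As $\bs p$ runs over the reduced residues modulo $q$, the vector $-k\bs p$ meets each reduced residue modulo $m$ equally often. Therefore
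\begin{equation}
\label{eq:identity}
L_P(\sigma,a)=\sum_{gm=q}\frac1{J_n(m)}\sum_{\substack{P/g\leq k<2P/g\\ \gcd(k,m)=1}}\ \sum_{\substack{\bs j\in\mb Z^n\setminus\{\bs0\}\\ \gcd(\bs j,m)=1}}\sigma\left(B\left(\frac{\bs j}{qk},a\right)\right).
\end{equation}
Note that $mP\leq qk<2mP$ in this sum, and that $m^n/J_n(m)\leq\tau(m)$.

\begin{lem}
\label{lem:count}
Let $\rho>0$ and $0\leq\Delta\leq\rho$. Let $\sigma$ be a probability measure on $\{\rho-\Delta\leq\|\bs y\|\leq\rho\}$ such that
\begin{equation}
\label{eq:frostman}
\sigma(B(\bs y,t))\ll\left(\frac t\rho\right)^{n-1}\frac t{t+\Delta}\qquad\mbox{for all }\bs y\mbox{ and all }0<t\leq\rho.
\end{equation}
Then
$$L_P(\sigma,a)\ll P^{n+1}a^n+\tau(q)^3\,\frac{\rho P^na^n}{a+\Delta}.$$
The second term may be omitted if $a+\Delta\geq\rho/4$.
\end{lem}

\begin{proof}
A non-zero term in (\ref{eq:identity}) satisfies
\begin{equation}
\label{eq:radial}
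\rho-\Delta-a\leq\frac{\|\bs j\|}{qk}\leq\rho+a.
\end{equation}
In particular, $\|\bs j\|\leq mX$, where $X:=2P(\rho+a)$. For fixed $\bs j$, the admissible $k$ lie in an interval of length $Y/g$, where $Y\asymp P(a+\Delta)/(a+\rho)$. This is trivial if $a+\Delta\geq\rho/4$, and follows from (\ref{eq:radial}) otherwise. By M\"obius inversion, such an interval contains $YJ_1(m)/q+O(\tau(m))$ integers coprime to $m$.

Let $N_m$ be the number of $\bs j\neq\bs0$ with $\gcd(\bs j,m)=1$ and $\|\bs j\|\leq mX$. Since $\bs 0$ is excluded, $N_m\ll(mX)^n$. We claim that
$$\sum_{m\mid q}\frac{J_1(m)}{J_n(m)}N_m\ll qX^n,\qquad\sum_{m\mid q}\frac{\tau(m)}{J_n(m)}N_m\ll\tau(q)^3X^n.$$
The second bound is immediate. For $n\geq2$, the first follows from $J_n(m)\gg m^n$ and $\sum_{m\mid q}J_1(m)=q$. For $n=1$, it follows because the integers $gj$ are non-zero, of size $O(qX)$, and distinct, as $g=\gcd(gj,q)$. Consequently,
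$$L_P(\sigma,a)\ll(Y+\tau(q)^3)X^n\sup_{\bs y}\sigma(B(\bs y,a)).$$
We bound the supremum by (\ref{eq:frostman}) if $a\leq\rho$, and by $1$ otherwise. Both assertions follow, in view of $\tau(q)^3\ll q^{1/4}\leq P$.
\end{proof}

By Lemma \ref{lem:shell}, the measure $\sigma_q$ satisfies (\ref{eq:frostman}) with $\rho=\psi(q)$ and $\Delta=\delta(q)$. Summing over $P$ and using the monotonicity of $\varphi$, we obtain
\begin{equation}
\label{eq:loss}
L(q)\ll o(1)+\tau(q)^3\psi(q)\sum_{k\geq1}k^{n-1}\varphi(k)^{n-1}\min\left\{1,\frac{\varphi(k)}{\delta(q)}\right\}.
\end{equation}

For round shells the second term can be removed. We need two classical estimates. The first is Shiu's Theorem \cite[Theorem 1]{Shi80}, applied to the number of representations as a sum of two squares: for $X\geq1$ and an interval $I\subset[0,X]$,
\begin{equation}
\label{eq:shiu}
\#\{(j_1,j_2)\in\mb Z^2:j_1^2+j_2^2\in I\}\ll_\eps|I|+X^\eps.
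\end{equation}
The second is van der Corput's third derivative test \cite[Theorem 5.11]{Tit86}: if $F$ is smooth and real-valued, and $|F'''|\asymp\Lambda$ on an interval $I$ of length at most $U$, where $U\geq1$, then
\begin{equation}
\label{eq:vdc}
\sum_{j\in I\cap\mb Z}e^{2\pi iF(j)}\ll U\Lambda^{1/6}+U^{1/2}\Lambda^{-1/6}.
\end{equation}

\begin{lem}
\label{lem:euclid}
If $n\geq2$ and $\|\cdot\|$ is the Euclidean norm, then $L(q)\to0$ along $\{q:\delta(q)>0\}$.
\end{lem}

\begin{proof}
The measure $\sigma_q$ is an average of uniform probability measures $\sigma$ on spheres of radius $\rho\leq\psi(q)$, and $\psi(q)\leq1/q$ for large $q$. Fix one such $\sigma$. It satisfies (\ref{eq:frostman}) with $\Delta=0$. Write $a=\varphi(P)\ll P^{-1-1/n}$, and put $\gamma:=10^{-3}$ and $\eps:=\gamma/10$. By (\ref{eq:dyadic}), it suffices to show that
$$L_P(\sigma,a)\ll P^{n+1}a^n+\mc E_P,\qquad\mbox{with}\qquad\sum_P\mc E_P\ll\tau(q)^3\rho^{\gamma/2}.$$
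By Lemma \ref{lem:count}, we may assume that $a<\rho/4$, and we may always take
\begin{equation}
\label{eq:E1}
\mc E_P=\tau(q)^3\rho P^{1/n}.
\end{equation}

For a second estimate, fix $g$ and $k$ in (\ref{eq:identity}). If there is a non-zero term, then $1\ll mP\rho\leq P$. Fix $j_3,\dots,j_n$ and apply (\ref{eq:shiu}). This shows that (\ref{eq:radial}) has $\ll(mP\rho)^{n-2}(m^2P^2\rho a+P^\eps)$ solutions $\bs j$. Hence the pair $(g,k)$ contributes
$$\ll P^na^n+m^{-2}P^{n-2+\eps}a^{n-1}\rho^{-1}.$$
There are $P$ pairs $(g,k)$ in all, and at most $2P/g$ for each $g$. So we may also take
\begin{equation}
\label{eq:E2}
\mc E_P=\frac{\tau(q)}{q\rho}P^{-1+1/n+\eps}.
\end{equation}

If $n\geq3$, we conclude by using (\ref{eq:E1}) for $P\leq\rho^{-2}$ and (\ref{eq:E2}) for $P>\rho^{-2}$. Let $n=2$ and $T:=1/\rho$. Then (\ref{eq:E1}) suffices for $P\leq T^{2-2\gamma}$, and (\ref{eq:E2}) suffices for $P\geq T^{2+2\gamma}$. In the intermediate range, (\ref{eq:E2}) still suffices if $q\geq T^{3\gamma}$. We are left with
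$$n=2,\qquad q<T^{3\gamma},\qquad T^{2-2\gamma}<P<T^{2+2\gamma}.$$

Let $gm=q$ and $d\mid m$. Put $U:=4mP\rho$ and $\xi:=T/(dq)$, so that $T^{0.998}\leq U\leq 4T^{1.005}$ and $T^{0.994}\leq\xi\leq T$. We claim that the numbers $\xi\|\bs j\|$, for $\bs j\in\mb Z^2\cap[-U,U]^2$, have normalised discrepancy $O(T^{-0.008})$ modulo $1$. We may discard the points with $\min\{|j_1|,|j_2|\}\leq T^{0.99}$. Fix $j_2$ and an integer $1\leq h\leq T^{0.01}$, and let $F(j_1):=h\xi\|\bs j\|$. On each dyadic range of $j_1$,
$$|F'''(j_1)|=\frac{3h\xi|j_1|j_2^2}{\|\bs j\|^5}\asymp\Lambda\qquad\mbox{for some }\Lambda\mbox{ with }T^{-1.07}\ll\Lambda\ll T^{-0.97}.$$
By (\ref{eq:vdc}), the corresponding exponential sum is $O(T^{0.85})$. The claim now follows from the Erd\H os--Tur\'an inequality.

A non-zero term in (\ref{eq:identity}) has $\bs j\in[-U,U]^2$ and $\bigl|k-\|\bs j\|/(q\rho)\bigr|\leq2Pa/(g\rho)$. We detect the condition $\gcd(k,m)=1$ by M\"obius inversion and apply the claim for each $d\mid m$. The number of such terms is then
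$$\ll U^2\left(\frac{Pa}{\rho}\cdot\frac{J_1(m)}{q}+\tau(q)\rho^{8\gamma}\right).$$
Multiplying by $m^{-2}a/\rho$ and summing over $m\mid q$, we find that we may take $\mc E_P=\tau(q)^2\rho^{1+8\gamma}P^{1/2}$. The sum of these quantities over the remaining range is $O(\tau(q)^2\rho^{7\gamma})$.
\end{proof}

\section{A Roth-type Inequality}
\label{sec:roth}

For the maximum norm, the shell $S_q$ has flat faces, and much of it can be lost when $\psi(q)$ is very close to a rational number. We show that this rarely happens for non-integral powers. The proof uses auxiliary polynomials in the manner of Thue. The idea of placing the rational points near a short arc on the graph of a rational function is familiar from Huxley's work \cite{Hux94}.

\begin{lem}
\label{lem:roth}
Suppose that $\lambda>1$ is not an integer, and let $\eps,\mu>0$. Then, for all $q$ in a set of natural density one,
$$\left|q^{-\lambda}-\frac j{qk}\right|\geq(qk)^{-2-\eps}\qquad\mbox{for all integers }j\neq0\mbox{ and }1\leq k\leq q^\mu.$$
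\end{lem}

\begin{proof}
Put $w:=\lambda-1$ and $\gamma:=\eps/4$. If the inequality fails, choose a positive integer multiple $b\leq\mu+\gamma$ of $\gamma$ with $q^{b-\gamma}\leq k\leq q^b$. Then
\begin{equation}
\label{eq:bad}
|q^{-w}-j/k|<q^{-\beta},\qquad j\neq0,\qquad1\leq k\leq q^b,
\end{equation}
where $\beta:=1+2b+2\gamma$. So it is enough to fix $b$ and to prove that the set $\mc B$ of those $q$ for which (\ref{eq:bad}) is soluble has density zero.

Let $d:=\lceil\beta\rceil$, and choose an integer $N\geq 1$ with $(b+\gamma/2)N/(N+d)>b$. We show that, for each fixed $H$ and all large integers $x$, the interval $[x,x+H]$ contains fewer than $N+d$ elements of $\mc B$. As $N+d$ does not depend on $H$, this will prove the lemma. Assume the contrary. In the rest of the proof, implied constants may depend on everything except $x$.

Let $T(u)$ be the Taylor polynomial of degree $d$ of $(x+u)^{-w}$ at $u=0$. Then $T(u)=(x+u)^{-w}+O(x^{-\beta})$ on $[0,H]$. Moreover, $(x+u)T'+wT$ is a monomial of degree $d$ with coefficient $O(x^{-\beta})$. Put $X:=x^{b+\gamma/2}$. We apply Dirichlet's Theorem to $N+d$ linear forms in $N$ variables. It gives $R,S\in\mb Z[u]$, with $R\neq0$, $\deg R<N$, and $\deg S<N+d$, such that the coefficients of $R$ are $O(X)$ and those of $E:=S-RT$ are $O(X^{-N/(N+d)})=o(x^{-b})$.

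Let $x+u\in\mc B$ with $0\leq u\leq H$, and take $j,k$ as in (\ref{eq:bad}). The integer
$$kS(u)-jR(u)=kE(u)+kR(u)\left(T(u)-\frac jk\right)=o(1)+O(x^{b-\beta}X)=o(1)$$
must vanish. Thus $S(u)=(j/k)R(u)$ and $E(u)=O(x^{-\beta}X)$ at $N+d$ distinct integers $u\in[0,H]$. Since $j\neq0$ and $R$ has fewer than $N$ roots, $S\neq0$. By Lagrange interpolation, all the coefficients of $E$ are $O(x^{-\beta}X)$.

Now consider the polynomial
$$(x+u)(S'R-SR')+wSR=R^2\bigl((x+u)T'+wT\bigr)+(x+u)(E'R-ER')+wER.$$
The right-hand side shows that its coefficients are $O(x^{1-\beta}X^2)=O(x^{-\gamma})$. On the left-hand side, the coefficient of $u^{\deg S+\deg R}$ is a non-zero integer multiple of $\deg S-\deg R+w$. Its absolute value is therefore at least the distance from $w$ to $\mb Z$. For large $x$ this is a contradiction.
\end{proof}

\begin{lem}
\label{lem:power}
In case \textup{(iv)} of Theorem \ref{thm:main}, $L(q)\to0$ along a set of density one.
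\end{lem}

\begin{proof}
Put $\theta:=n/\lambda-(n-1)$. Since $\lambda>1+1/n$, we have $\theta<1/(n+1)\leq1/2$. Fix $\theta'$ with $\max\{\theta,0\}<\theta'<1/2$, and let $q$ belong to the set given by Lemma \ref{lem:roth} for $2+\eps=1/\theta'$. Write $\psi=\psi(q)$, $\delta=\delta(q)$, $a:=P^{-\lambda}\geq\varphi(P)$, and $t:=a+\delta$. If $t\geq\psi/4$, then $L_P(\sigma_q,a)\ll P^{n+1}a^n$ by Lemma \ref{lem:count}.

Let $t<\psi/4$ and fix $gm=q$. Up to a permutation of the coordinates and a change of sign, a non-zero term in (\ref{eq:identity}) satisfies
\begin{equation}
\label{eq:triangle}
\left|\psi-\frac{j_1}{qk}\right|\leq t,\qquad1\leq k\leq2P/g.
\end{equation}
In particular $j_1\neq0$ and $mP\psi\gg1$, so there are $O((mP\psi)^{n-1})$ choices for $j_2,\dots,j_n$.

The solutions $(k,j_1)$ of (\ref{eq:triangle}) lie in a triangle with a vertex at the origin and area $4(P/g)^2qt\leq4mP^2t$. If they are not all on a line through the origin, Pick's formula shows that there are $O(mP^2t)$ of them. Otherwise they are multiples of one primitive solution $(k_0,j_0)$, and there are at most $2P/(gk_0)=2mP/(qk_0)$ of them. In this case $1/(qk_0)\leq t^{\theta'}$. This follows from Lemma \ref{lem:roth} if $k_0\leq q^\mu$, and from $t\geq\delta\geq q^{-\mu}$ if $k_0>q^\mu$. By (\ref{eq:frostman}), we obtain
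\begin{align*}
L_P(\sigma_q,a)&\ll\sum_{m\mid q}\frac{\tau(q)}{m^n}(mP\psi)^{n-1}\left(mP^2t+mPt^{\theta'}\right)\left(\frac a\psi\right)^{n-1}\frac at\\
&=\tau(q)^2\left(P^{n+1}a^n+a^{1-\theta}t^{\theta'-1}\right).
\end{align*}
The quantity $a^{1-\theta}t^{\theta'-1}$ is at most $a^{\theta'-\theta}$ for $\delta\leq a\leq\psi$, and at most $a^{1-\theta}\delta^{\theta'-1}$ for $a<\delta$. Summing the geometric series in $P$ gives
$$L(q)\ll\tau(q)^2\left(q^{(n+1-n\lambda)/4}+\psi(q)^{\theta'-\theta}\right),$$
which tends to $0$.
\end{proof}

\section{Proof of Theorems \ref{thm:any}, \ref{thm:powers}, and \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:red}, we may assume (\ref{eq:conv}), and only the divergence part remains. In cases (i), (ii), and (iii), we apply Proposition \ref{prop:JoS} with $\mc Q=\{q:\delta(q)>0\}$. The condition $L(q)\to0$ holds by Lemma \ref{lem:euclid} in case (i), and by (\ref{eq:loss}) in case (iii). Case (ii) reduces to (iii), because $\tau(q)^3\psi(q)\to0$.

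In case (iv), let $\mc Q$ be the set given by Lemma \ref{lem:power}. Since it has density one, the sum of $J_n(q)$ over $\mc Q\cap(2^i,2^{i+1}]$ is $\asymp2^{i(n+1)}$ for large $i$. By (\ref{eq:content}), $C_f$ is non-increasing. So the series still diverges when restricted to $\mc Q$, and Proposition \ref{prop:JoS} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Put $\tilde\varphi(q):=\max_{k\geq q}\varphi(k)$. The maximum exists because $\varphi(k)\to0$. The function $\tilde\varphi$ is non-increasing, and $\varphi\leq\tilde\varphi<\psi$. Hence
$$D(n,\psi,\tilde\varphi)\subset D(n,\psi,\varphi)\subset W(n,\psi).$$
As $\lambda>n/(n-1)$, the pair $(\psi,\tilde\varphi)$ falls under case (ii) of Theorem \ref{thm:main}. For $f(t)=t^s$ with $0<s\leq n-1$, we have $C_f(q)=\psi(q)^s$. If $\sum_q q^n\psi(q)^s$ diverges, all three sets therefore have infinite $\mc H^s$-measure. If it converges, they are $\mc H^s$-null by the Hausdorff--Cantelli Lemma. Finally, the series diverges for $s<(n+1)/\lambda$, by monotonicity, and converges for $s>(n+1)/\lambda$. This gives the dimension when $(n+1)/\lambda\leq n-1$.
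\end{proof}

\begin{proof}[Proof of Remark \ref{rmk:sharp}]
Put $v:=n-(n-1)\lambda=\lambda/\kappa$, so that $0<v\leq1$. If $\psi(q)\ll q^{-\lambda}$, the sum in (iii) is
\begin{equation}
\label{eq:sum}
\ll\sum_{k\geq1}k^{v-1}\min\left\{1,\frac{k^{-\lambda}}{\delta(q)}\right\}\ll\delta(q)^{-1/\kappa}.
\end{equation}
For $\delta\geq\psi^{\kappa-\eps}$, the expression in (iii) is thus $O(\tau(q)^3\psi(q)^{\eps/\kappa})$, which tends to $0$.

Now let $\psi(q)=(q\lceil q^{\lambda-1}\rceil)^{-1}$ and $\delta\leq c\psi^\kappa$, with $c<1/4$. Then $\varphi(q)\geq q^{-\lambda}/4$. Suppose that $\bs x\in D(n,\psi,\varphi)$. There are arbitrarily large $q$ with $\varphi(q)\leq\|\bs x-\bs p/q\|<\psi(q)$ for some $\bs p$. The number $H:=1/\psi(q)$ is a multiple of $q$. So some coordinate of $\bs x$, say $x_1$, is within $cH^{-\kappa}$ of a fraction with denominator $H$. For $n=1$ this distance is less than $\varphi(H)$, whence $\bs x\in W(1,\varphi)$, a contradiction. This is the obstruction found in \cite{BW25}.

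For $n\geq2$, put $Q:=AH^{1/v}$, where $A\geq1$ is a constant with $A^{-v/(n-1)}<1/4$. By Dirichlet's Theorem, there is a multiple $q'$ of $H$, with $H\leq q'\leq Q$, such that $q'x_2,\dots,q'x_n$ are within
$$(H/Q)^{1/(n-1)}=A^{-v/(n-1)}Q^{1-\lambda}$$
of integers. Also, $q'x_1$ is within $cQH^{-\kappa}=cA^\lambda Q^{1-\lambda}$ of an integer. If $cA^\lambda<1/4$, both quantities are less than $Q^{1-\lambda}/4\leq q'\varphi(q')$. Again $\bs x\in W(n,\varphi)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
The function $\varphi$ is positive and decreasing for large $q$. Outside the exceptional case, Theorem \ref{thm:main} applies:
\begin{itemize}
\item if $\lambda\notin\mb Z$, we are in case (iv);
\item if $n\geq2$ and $\lambda\in\mb Z$, with $(n,\lambda)\neq(2,2)$, we are in case (ii);
\item if $n=\lambda=2$, the sum in (iii) is $O(\log q)$, so (iii) holds;
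\item if $n=1$ and $\mu<\lambda^2$, then (iii) holds by (\ref{eq:sum}), with $\kappa=\lambda$.
\end{itemize}
For $f(t)=t^s$ with $0<s<n$, we have
$$C_f(q)=\min\left\{q^{-\lambda s},\ q^{-\lambda(n-1)-\mu(s-n+1)}\right\}.$$
Hence $\sum_q J_n(q)C_f(q)$ diverges precisely when $\lambda s\leq n+1$ and $\lambda(n-1)+\mu(s-n+1)\leq n+1$. The largest such $s$ is the minimum in the statement, and it lies in $(0,n)$. This proves the claims on dimension and measure.

Finally, let $n=1$ and $\lambda\in\mb Z$. For $\mu>\lambda^2$ the set is empty, by \cite{BW25} or Remark \ref{rmk:sharp}. Let $\mu=\lambda^2$ and $x\in D(1,\psi,\varphi)$. Choose $r_0=p/q$ with $|x-r_0|<\psi(q)$, where $q$ is so large that $|x-p'/q'|\geq\varphi(q')>0$ for all $p'$ and all $q'\geq q$. Put $q_i:=q^{\lambda^i}$. Suppose that $r_i\in q_i^{-1}\mb Z$ and $|x-r_i|\leq\psi(q_i)=1/q_{i+1}$, and set
$$r_{i+1}:=r_i+\frac{\operatorname{sgn}(x-r_i)}{q_{i+1}}.$$
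Then $r_{i+1}\in q_{i+1}^{-1}\mb Z$ and $|x-r_{i+1}|\leq\delta(q_i)=\psi(q_{i+1})$, while $x-r_{i+1}$ and $x-r_i$ have opposite signs. By induction,
$$x=\frac pq\pm\sum_{i\geq1}\frac{(-1)^{i}}{q_i},$$
which leaves only countably many possibilities for $x$.
\end{proof}

\end{document}
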